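\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\mathcal{O}}

\begin{document}
\title{Uniform asymptotics for multiple Charlier polynomials, their ratios and their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multiple Charlier polynomials with any number of Poisson distributions, arbitrary parameters and an arbitrary multi-index.
Their zeros are separated by the quantiles of an explicit measure, and the ratio of two neighboring polynomials is given by an algebraic
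function, with an explicit error of optimal order. We then obtain strong asymptotics away from the zeros, in the bands and in the saturated
region, with error constants that do not depend on any of the data. Finally we give the behavior near turning points. We show that these
formulas cover the whole complex plane, however the parameters vary, when the number of distributions is fixed and all the indices tend to infinity.
\end{abstract}

\section{Introduction}

The orthogonal polynomials for the Poisson weight $a^k/k!$ on $\mathbb{N}_0=\{0,1,2,\ldots\}$ are the Charlier polynomials. Their behavior for large
degree is known in detail through the work of Rui and Wong \cite{RW}, Goh \cite{Goh}, Dunster \cite{Dun} and others. As for other discrete orthogonal
polynomials \cite{BKMM}, the real line splits into voids, which are free of zeros, saturated regions, where the zeros are as dense as the integers,
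and bands, where the density lies between these extremes.

We are interested in the corresponding questions for $r$ Poisson weights with distinct parameters $a_1,\ldots,a_r>0$. Given a multi-index
$\vec n=(n_1,\ldots,n_r)$ of positive integers, put $n=n_1+\cdots+n_r$. The multiple Charlier polynomial $C_{\vec n}$ is monic, has degree $n$, and satisfies
\[ \sum_{k=0}^\infty C_{\vec n}(k)\,k^\ell\,\frac{a_j^k}{k!}=0, \qquad 0\le \ell<n_j,\quad 1\le j\le r. \]
It is given by (see \cite{ACV}, \cite[Eq.~(1.2)]{NVA})
\begin{equation} \label{explicit}
 C_{\vec n}(x)=\sum_{k=0}^n p_k\,x(x-1)\cdots(x-k+1), \qquad \sum_{k=0}^n p_kz^k=\prod_{j=1}^r(z-a_j)^{n_j}.
\end{equation}

Ndayiragije and Van Assche \cite{NVA} found the limit of $C_{\vec n+\vec e_k}(Nx)/(NC_{\vec n}(Nx))$, where $\vec e_k$ is the $k$th unit vector, and the limit
distribution of the zeros. They take $r$ fixed, let $\vec n$ grow like $N$ along a ray, and allow at most one parameter to be proportional to $N$.
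They indicated what to expect when several parameters grow, and they proposed the strong and uniform asymptotics in all regions of the plane as the
next problem. Van Assche \cite{WVA} later derived ratio limits on $\C\setminus\R$ from the convergence of the nearest neighbor recurrence coefficients.
This allows all parameters to be proportional to $N$, still with $r$ fixed and without an error estimate. For other families of multiple
orthogonal polynomials, limit distributions of zeros were obtained by Aptekarev and Arves\'u \cite{AA} (Meixner), by Hardy \cite{Hardy} (Hermite and Laguerre)
and by Mart\'{\i}nez-Finkelshtein, Morales and Perales \cite{MMP} (hypergeometric families). Strong asymptotics for Jacobi-Pi\~neiro polynomials are the subject
of \cite{KLS}. We do not know of earlier strong asymptotics for $C_{\vec n}$ with $r\ge2$.

In this paper the limit theorems of \cite{NVA} are replaced by inequalities that hold for all $r$, $\vec n$ and $a_1,\ldots,a_r$. Section 2 contains an integral
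representation and the properties of its saddle point. In Section 3 we show that the number of zeros below any point differs by less than one from an explicit
function, and in Section 4 we deduce the estimate for the ratio. Section 5 gives a necessary and sufficient condition for the scaled zeros to have a limit distribution, where
$r$ may grow with the degree. The main results are in Sections 6 and 7, which deal with the problem proposed in \cite{NVA}. Theorem \ref{thm:strong} gives
strong asymptotics with absolute error constants, Theorem \ref{thm:turn} treats the turning points, and Theorem \ref{thm:all} shows that no other behavior occurs
when $r$ is fixed and all $n_j\to\infty$.

\section{Some properties of an integral representation}

\subsection{The integral}
Throughout we use the functions
\[ q(z)=e^z\prod_{j=1}^r(z-a_j)^{n_j},\qquad H(z)=\frac{zq'(z)}{q(z)}=z+n+\sum_{j=1}^r\frac{n_ja_j}{z-a_j}, \]
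and, in the variable $w=\log z$,
\[ f_x(w)=q(e^w)e^{-xw},\qquad h(w)=H(e^w),\qquad \text{so that } f_x'/f_x=h-x. \]
Note that $H(0)=0$. We write $\C_+$ for the open upper half plane and $\Sigma$ for the strip $0\le\Im w\le\pi$.

If Hankel's formula for $1/\Gamma(x+1-k)$ is inserted in \eqref{explicit}, one finds
\begin{equation} \label{hankel}
 C_{\vec n}(x)=\frac{\Gamma(x+1)}{2\pi i}\int_{-\infty}^{(0+)}\frac{q(z)}{z^{x+1}}\,dz
 =\frac{\Gamma(x+1)}{2\pi i}\int_{+\infty-i\pi}^{+\infty+i\pi}f_x(w)\,dw .
\end{equation}
See \cite{BDFMW} for integral representations of the classical discrete multiple orthogonal polynomials. Let $\gamma$ be a path in $\Sigma$ from any real point to
$+\infty+i\pi$. Together with its mirror image it is a contour for \eqref{hankel}, hence
\begin{equation} \label{half}
 C_{\vec n}(x)=\frac{\Gamma(x+1)}{2\pi i}\Bigl(I(x)-\overline{I(\bar x)}\Bigr),\qquad I(x)=\int_\gamma f_x(w)\,dw .
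\end{equation}
Another immediate consequence of \eqref{explicit} is
\begin{equation} \label{raise}
 C_{\vec n+\vec e_k}(x)=xC_{\vec n}(x-1)-a_kC_{\vec n}(x).
\end{equation}

\subsection{The saddle point}
The saddle points are the solutions of $H(z)=x$. Up to a shift this is the algebraic equation of \cite{WVA}. We select the relevant solution as Biane \cite{Biane}
did for free convolution with a semicircle law. Put
\[ m(z)=\sum_{j=1}^r\frac{n_ja_j}{|z-a_j|^2},\qquad D=\{z:\Im z\ge0,\ m(z)\le1\}. \]
Then
\begin{equation} \label{ImH}
 \Im H(z)=(1-m(z))\Im z, \qquad\text{and}\qquad H'(z)=1-m(z)\ \text{ for real } z.
\end{equation}

\begin{lemma} \label{lem:zeta}
The function $H$ maps $D$ homeomorphically onto $\C_+\cup\R$. Its inverse $\zeta$ satisfies $\zeta(x)=x-n+\bO(1/x)$ as $x\to\infty$.
For $x\in\C_+$, the point $\zeta(x)$ is the only solution of $H(z)=x$ in $\C_+$.
\end{lemma}

\begin{proof}
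By \eqref{ImH} the image of $D$ lies in $\C_+\cup\R$. The identity
\begin{equation} \label{inj}
 \Re\frac{H(z)-H(z')}{z-z'}=1-\frac{m(z)+m(z')}{2}+\frac12\sum_{j=1}^rn_ja_j\left|\frac1{z-a_j}-\frac1{\overline{z'}-a_j}\right|^2
\end{equation}
shows that $H$ is injective on $D$. The $r+1$ solutions of $H(z)=x$ have sum $x-n+\sum a_j$. For $x\in\C_+$ one of them is therefore in $\C_+$, and every such solution is in $D$
by \eqref{ImH}. Finally $H$ is continuous on the closed set $D$ and $H(z)=z+n+\bO(1/z)$, so $H$ is proper. Hence the image is closed and the inverse is continuous.
\end{proof}

The values of $H$ at the real solutions of $m(z)=1$ will be called \emph{turning points}. There are at most $2r$ of them. The \emph{bands} are the components of the bounded open set
\[ B=\{t\in\R:\Im\zeta(t)>0\}. \]
If $t\in\R\setminus B$ is not a turning point, then $H'(\zeta(t))>0$, so $\zeta$ is real and analytic on an interval around $t$. On the other hand, arbitrarily close to a turning point there are real $t$ for which $H(z)=t$
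has nonreal solutions. Thus the turning points form the boundary of $B$, and $\overline B$ consists of at most $r$ intervals.

On $(-\infty,0]$ the function $m$ increases and $H$ is concave. Let $z_*$ be the largest point of $(-\infty,0]$ at which $m\le1$, and put
\[ \sigma=H(z_*)=\max_{z\le0}H(z),\qquad S=[0,\sigma]\cup\overline B . \]
If $\sum n_j/a_j>1$, then $z_*<0$ and $\sigma>0$ is a turning point. Otherwise $z_*=\sigma=0$. For real $t$ one has $\zeta(t)\in(-\infty,0]$ exactly when $t\le\sigma$, so $B\subset(\sigma,\infty)$.
By reflection $\zeta$ extends to an analytic function without zeros on $\C\setminus S$. There $\Re\zeta'>0$, because $|H'(\zeta)-1|\le m(\zeta)<1$.

Define $v(t)=\frac1\pi\arg\zeta(t)\in[0,1]$ for $t>0$ and $v(t)=0$ for $t\le0$, and let
\[ F(t)=\int_{-\infty}^tv(y)\,dy,\qquad g(x)=\int\log(x-t)\,v(t)\,dt. \]
We have $v=1$ on the \emph{saturated region} $(0,\sigma)$, $0<v<1$ on $B$, and $v=0$ off $S$.

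\begin{lemma} \label{lem:g}
One has $\int v(t)\,dt=n$ and $\zeta(x)=xe^{-g'(x)}$. For $\Im x\ge0$, $x\ne0$,
\begin{equation} \label{g}
 g(x)=\zeta+\sum_{j=1}^rn_j\log(\zeta-a_j)-x\log\zeta+x\log x-x,
\end{equation}
where $\zeta=\zeta(x)$ and all arguments are in $[0,\pi]$.
\end{lemma}

\begin{proof}
Since $H(\zeta)=x$, the right hand side of \eqref{g} has derivative $\log x-\log\zeta=n/x+\bO(x^{-2})$. The imaginary part of this derivative is bounded in $\C_+$ and has
boundary values $-\pi v$. So the derivative equals $\int v(t)(x-t)^{-1}dt$, and $\int v=n$. Both sides of \eqref{g} are $n\log x+o(1)$ at infinity, hence they agree.
\end{proof}

Taking imaginary parts gives, for $t>0$,
\begin{equation} \label{F}
 \pi\bigl(n-F(t)\bigr)=\Im\zeta+\sum_{j=1}^rn_j\arg(\zeta-a_j)-t\arg\zeta ,
\end{equation}
and this number is an argument of $f_t(\log\zeta(t))$. In particular, off $S$ the value $F(t)=\sum_{a_j<\zeta(t)}n_j$ is an integer, so that $e^g$ is analytic on $\C\setminus S$.

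\subsection{The ridge}
Write $w=\tau+i\theta$. By \eqref{ImH},
\begin{equation} \label{circle}
 -\frac{\partial}{\partial\theta}\log|q(e^w)|=\Im h(w)=e^\tau\bigl(1-m(e^w)\bigr)\sin\theta ,
\end{equation}
and $m(e^{w})$ decreases strictly for $\theta\in[0,\pi]$. Hence there is a continuous function $\Theta:\R\to[0,\pi]$ such that, inside $\Sigma$, we have $\Im h<0$ below the graph of $\Theta$ and $\Im h>0$ above it.
We call this graph the \emph{ridge}.

\begin{lemma} \label{lem:ridge}
\textup{(a)} Along the ridge $h$ is real and increases strictly from $0$ to $\infty$. The point where $h=t$ is $\log\zeta(t)$ if $t>\sigma$, and it has $\theta=\pi$ if $t\le\sigma$.

\textup{(b)} On the ridge $\Re h'\ge0$, with strict inequality if $0<\theta<\pi$.

\textup{(c)} Let $0<\Im w_1<\pi$ and $b=\Im h(w_1)\ne0$. On the vertical segment from $w_1$ to the line $\theta=\pi$ \textup{(}if $b>0$\textup{)} or $\theta=0$ \textup{(}if $b<0$\textup{)} one has
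$|q(e^w)|\le|q(e^{w_1})|\,e^{-|b||w-w_1|/2}$.
\end{lemma}

\begin{proof}
(a) For $e^\tau\le|z_*|$ we have $\Theta=\pi$, and $H(-e^\tau)$ increases from $0$ to $\sigma$. For $e^\tau>|z_*|$ the point $e^{\tau+i\Theta(\tau)}$ lies in $D\setminus(-\infty,0]$. There $h>\sigma$, and $h$ is a continuous
injective function of $\tau$ which tends to $\infty$ as $\tau\to\infty$.

(b) If $0<\theta<\pi$, then $m=1$ and $\Re h'=\partial_\theta\Im h=-e^\tau\sin\theta\,\partial_\theta m>0$. Otherwise $h'=z(1-m(z))$, with either $z>0$, $m\le1$ or $z<0$, $m\ge1$.

(c) By \eqref{circle}, on the segment $\Im h$ has the sign of $b$ and $|\Im h|\ge|b|\sin\theta/\sin\theta_1$, where $\theta_1=\Im w_1$. By concavity the mean of the sine between $\theta_1$ and $\theta$ is at least $\frac12\sin\theta_1$.
\end{proof}

A \emph{descending curve} of $f_x$ is a curve on which $f_x(w(\lambda))=f_x(w(0))e^{-\lambda}$ for $\lambda\ge0$. It satisfies $w'=-1/(h-x)$, that is,
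\begin{equation} \label{flow}
 \Re w'=\frac{\Re x-\Re h}{|h-x|^2},\qquad \Im w'=\frac{\Im h-\Im x}{|h-x|^2}.
\end{equation}
Since $\log f_x(w)=e^w+\bO(|w|)$ as $\Re w\to+\infty$, a descending curve in $\Sigma$ on which $\Re w\to+\infty$ tends to $+\infty+i\pi$. For real $x$ the quantity $\Im e^w$ stays bounded on it, because $\arg f_x$ is constant.

\section{Location of the zeros}

The first result does not involve a limit. It is reminiscent of the Chebyshev-Markov-Stieltjes separation theorem.

\begin{theorem} \label{thm:sep}
For all $r$, $\vec n$ and $a_1,\ldots,a_r$, the zeros $x_1<\cdots<x_n$ of $C_{\vec n}$ satisfy
\begin{equation} \label{sep}
 k-1<F(x_k)<k \quad\text{and}\quad [x_k,x_k+1]\subset S,\qquad 1\le k\le n .
\end{equation}
Hence the number $Z(t)$ of zeros in $(-\infty,t]$ satisfies $|Z(t)-F(t)|<1$ for all real $t$, and $Z=F$ off $S$.
\end{theorem}

\begin{proof}
We will show that
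\begin{equation} \label{sign}
 (-1)^{n-F(t)}C_{\vec n}(t)>0\qquad\text{if $t\ge0$ and $F(t)$ is an integer.}
\end{equation}
Then each of the $n$ intervals $\{k-1<F<k\}$ contains a zero, which gives the first part of \eqref{sep}. For $t=0$, \eqref{sign} follows from \eqref{explicit}.
For $t>0$ let $w_0$ be the point of the ridge where $h=t$. Then $f_t(w_0)$ is real and has the sign $(-1)^{n-F(t)}$. This follows from \eqref{F} if $t>\sigma$, and from $\Im w_0=\pi$ and $F(t)=t$ if $t\le\sigma$.

There are $p\ge2$ descending curves of $f_t$ that start at $w_0$, in equally spaced directions. If $p=2$ these directions are not horizontal, by Lemma \ref{lem:ridge}(b). So one curve $\gamma_+$ starts strictly upward and one curve
$\gamma_-$ starts strictly downward. We use $\gamma_+$ only if $\Im w_0<\pi$, and $\gamma_-$ only if $\Im w_0>0$. Near $w_0$ we have $h-t\sim-p\lambda/(w-w_0)$. Hence $\gamma_+$ starts above the ridge and $\gamma_-$ starts below it.

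Neither curve returns to the ridge in the open strip. Indeed, suppose that $\gamma_+$ first does so at $w_1$. Until then $\Im w$ increases strictly by \eqref{flow}, so $\Re w_1\ne\Re w_0$. If $\Re w_1>\Re w_0$, then
$h(w_1)>t$ by Lemma \ref{lem:ridge}(a), and the curve is moving to the left at $w_1$. If $\Re w_1<\Re w_0$, it is moving to the right. In both cases it has crossed the line $\Re w=\Re w_1$ before. It did so above the ridge, hence
higher than $w_1$, which is impossible. The same argument applies to $\gamma_-$, on which $\Im w$ decreases.

The curve $\gamma_+$ is used only for $t>\sigma$. Then the line $\Im w=\pi$ is a trajectory of \eqref{flow} without critical points, so $\gamma_+$ does not meet it. Moreover $|f_t|\to\infty$ as $\Re w\to-\infty$, and the zeros of $f_t$ in $\Sigma$ are real.
Therefore $\gamma_+$ tends to $+\infty+i\pi$. Below the ridge $m(e^w)>1$, so $\Re w$ is bounded on $\gamma_-$, and $\gamma_-$ ends on the real axis.

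Let $\gamma$ consist of $\gamma_-$ reversed, followed by $\gamma_+$. If $t\le\sigma$ we use
the half line $w_0+[0,\infty)$ instead of $\gamma_+$. On $\gamma$ the function $f_t$ is real with the sign of $f_t(w_0)$, and $\theta=\Im w$ increases from $0$ to $\pi$. By \eqref{half},
\[ C_{\vec n}(t)=\frac{\Gamma(t+1)}{\pi}\int_\gamma f_t(w)\,d\theta , \]
and \eqref{sign} follows.

Now let $t>0$, $t\notin S$, and $k=F(t)$. Then $w_0$ is real and $\gamma=\gamma_+$. With $z=e^{w(\lambda)}$ we have $f_{t-1}\,dw=f_t\,dz$, and integration by parts gives
\[ C_{\vec n}(t-1)=\frac{\Gamma(t)}{\pi}f_t(w_0)\int_0^\infty e^{-\lambda}\Im z\,d\lambda . \]
Thus $C_{\vec n}(t-1)C_{\vec n}(t)>0$. Since $F(t-1)\ge k-1$, the only zero that could lie in $[t-1,t]$ is $x_k$, so there is none. This proves the second part of \eqref{sep}.
\end{proof}

The constant $1$ in $|Z-F|<1$ is best possible for every $\vec n$. Indeed, if all $a_j\to0$, then $x_1\to0$ by \eqref{explicit}, and hence $F(x_1)\to0$.

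\section{Ratio asymptotics}

We can now estimate the ratio of neighboring polynomials everywhere off $S$, including the gaps between the bands.

\begin{theorem} \label{thm:ratio}
For all $r$, $\vec n$ and $a_1,\ldots,a_r$, all $x\in\C\setminus S$ and $1\le k\le r$,
\begin{equation} \label{ratio}
 \frac{C_{\vec n+\vec e_k}(x)}{C_{\vec n}(x)}=\zeta(x)e^{\varepsilon(x)}-a_k,\qquad
 |\varepsilon(x)|\le\int_S\frac{dt}{|x-t|^2}\le\frac{\pi}{\dist(x,S)},
\end{equation}
where $\varepsilon$ does not depend on $k$.
\end{theorem}

\begin{proof}
Put $\tilde Z(t)=\int_{t-1}^tZ(y)\,dy$. Its derivative is the sum of the indicator functions of the intervals $[x_i,x_i+1]$. By \eqref{raise},
\[ \frac{C_{\vec n+\vec e_k}(x)}{C_{\vec n}(x)}+a_k=x\prod_{i=1}^n\frac{x-x_i-1}{x-x_i}=x\exp\left(-\int\frac{d\tilde Z(t)}{x-t}\right). \]
Comparing this with $\zeta=xe^{-g'}$ and integrating by parts, we get the identity in \eqref{ratio} with
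\[ \varepsilon(x)=\int\frac{\tilde Z(t)-F(t)}{(x-t)^2}\,dt . \]
By \eqref{sep} the numerator vanishes off $S$. Furthermore $\tilde Z\le Z<F+1$, while $Z\ge\lfloor F\rfloor$ and $v\le1$ give
\[ \tilde Z(t)\ge\int_0^1\lfloor F(t)-u\rfloor\,du=F(t)-1 . \]
This proves the first inequality. The second holds because the integral of $|x-t|^{-2}$ over $\{t\in\R:|x-t|\ge d\}$ is at most $\pi/d$.
\end{proof}

In the scaling of \cite{NVA} this gives $\varepsilon(Nx)=\bO(1/N)$, and this order cannot be improved in general. To see this, use the recurrence relation \cite[Theorem 2.2]{NVA}
\[ xC_{\vec n}=C_{\vec n+\vec e_k}+(a_k+n)C_{\vec n}+\sum_{j=1}^rn_ja_jC_{\vec n-\vec e_j}. \]
It gives $C_{\vec n}/C_{\vec n-\vec e_j}=\zeta-a_j+1+\bO(1/x)$, and then, on comparison with $H(\zeta)=x$, $\varepsilon(x)=x^{-3}\sum n_ja_j+\bO(x^{-4})$. So $N\varepsilon(Nx)$ does not tend to zero on large circles
when $n$ and the $a_j$ are of order $N$.

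\section{Parameters depending on the degree}

In this section $r$, $\vec n$ and the parameters may all depend on $N$ in any way.

\begin{theorem} \label{thm:limit}
Suppose $n/N\to T\in(0,\infty)$, and put
\[ \kappa_N=\frac1N\sum_{j=1}^rn_j\delta_{a_j/N},\qquad \nu_N=\frac1N\sum_{i=1}^n\delta_{x_i/N}. \]
Then $\nu_N$ converges weakly on $[0,\infty)$ if and only if $\kappa_N$ does. In that case the limits $\nu$ and $\kappa$ are related as follows. For $x\in\C_+$ the number
\begin{equation} \label{zk}
 \zeta_\infty(x)=x\exp\left(-\int\frac{d\nu(t)}{x-t}\right)
\end{equation}
is the unique solution $z\in\C_+$ of
\begin{equation} \label{Hk}
 z+\int\frac{z}{z-a}\,d\kappa(a)=x .
\end{equation}
Moreover
\[ \frac{C_{\vec n+\vec e_k}(Nx)}{NC_{\vec n}(Nx)}+\frac{a_k}{N}\to\zeta_\infty(x), \]
uniformly in $k$ and uniformly on compact subsets of $\C\setminus[0,\infty)$.
\end{theorem}

\begin{proof}
Take any subsequence along which $\kappa_N$ and $\nu_N$ have vague limits $\kappa$ and $\nu$, and define $\zeta_\infty$ by \eqref{zk}. By Theorem \ref{thm:sep} the measures $v(Nt)\,dt$ also tend vaguely to $\nu$. So
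$\zeta(Nx)/N\to\zeta_\infty(x)$ locally uniformly on $\C\setminus[0,\infty)$, by Lemma \ref{lem:g}. The limit is not constant, hence it maps $\C_+$ into $\C_+$. Since $H(Nz)/N$ tends to the left hand side of \eqref{Hk}, locally
uniformly on $\C_+$, the point $z=\zeta_\infty(x)$ solves \eqref{Hk}. It is the only solution in $\C_+$, because \eqref{ImH} and \eqref{inj} remain true with integrals instead of sums.

Thus $\kappa$ determines $\nu$. Conversely $\nu$ determines the Stieltjes transform of $\kappa$ on the open set $\zeta_\infty(\C_+)$, and hence it determines $\kappa$. As $x\to i\infty$, the difference $x-\zeta_\infty(x)$ tends to the mass of $\nu$ by
\eqref{zk}, and to the mass of $\kappa$ by \eqref{Hk}. So one of these measures has mass $T$ exactly when the other does. This proves the equivalence. The last statement follows from Theorem \ref{thm:ratio}.
\end{proof}

The exponential relation \eqref{zk} is familiar from the quantized free convolution of Bufetov and Gorin \cite{BG}.

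Suppose that $\kappa=T_0\delta_0+\sum_{j=1}^kT_j\delta_{\alpha_j}$, with $k\ge1$ distinct positive $\alpha_j$. This is the situation where $k$ parameters grow linearly with $N$. The left hand side of \eqref{Hk} is then $T_0$ plus a function of the form $H$, and the description of
$\zeta$ in Section 2.2 did not use that the $n_j$ are integers. So $\nu$ has density $\frac1\pi\arg\zeta_\infty(t+i0)$, which equals $1$ on $(0,T_0)$. Its support consists of at most $k+1$ intervals, and of at most $k$ intervals if $T_0=0$ or
$\sum_{j\ge1} T_j/\alpha_j\ge1$. This confirms the numbers of intervals stated without proof in \cite[Section 5]{NVA}. For $k=1$, equation \eqref{Hk} reads $z^2-(x+\alpha_1-T)z+\alpha_1(x-T_0)=0$, and one recovers Theorems 5.1 and 5.2 of \cite{NVA}.

\section{Strong asymptotics}

We now turn to the polynomials themselves. Since there is no scaling, the large parameter has to be a local quantity. It is
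\begin{equation} \label{Lambda}
 \Lambda=d^2\,|\zeta'/\zeta| ,
\end{equation}
where $d$ is the radius of a disk in which $\zeta$ is analytic, and $\zeta'/\zeta$ is evaluated at the center. In the setting of Theorem \ref{thm:limit}, $\Lambda$ is at least of order $N$ at the points $Nx$ with $x\notin[0,\infty)$. If $n_j$ and $a_j$ are exactly proportional to $N$, then so is
$\Lambda$ at $Nx$, in each of the three regions below. In this section the constants in all $\bO$-terms are absolute.

\begin{theorem} \label{thm:strong}
There are absolute constants $c,K>0$ such that the following holds for all $r$, $\vec n$ and $a_1,\ldots,a_r$, provided that $\Lambda\ge K$.
\begin{description}
\item[(a) Away from the zeros.] Let $x\in\C\setminus S$ and $d=\dist(x,S)$, and take $\Lambda$ at $x$. Then
\begin{equation} \label{outer}
 C_{\vec n}(x)=\sqrt{\zeta'(x)}\;e^{g(x)+g'(x)/2}\,\bigl(1+\bO(1/\Lambda)\bigr).
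\end{equation}
\item[(b) In a band.] Let $t\in B$, let $\zeta$ be continued analytically from $\C_+$ to a disk $|x-t|<d$, and take $\Lambda$ at $t$. Then for $|x-t|\le cd$
\begin{equation} \label{band}
 \frac{C_{\vec n}(x)}{\Gamma(x+1)}=A(x)\bigl(1+\bO(1/\Lambda)\bigr)+\overline{A(\bar x)}\bigl(1+\bO(1/\Lambda)\bigr),
\end{equation}
where $A(x)=q(\zeta)\,\zeta^{-x}\sqrt{\zeta'/(2\pi\zeta)}$.
\item[(c) In the saturated region, including the origin.] Let $-\sigma\le t<\sigma$ and $d=\sigma-t$, and take $\Lambda$ at $t$. Then for $|x-t|\le cd$, $x\notin\mathbb{N}_0$,
\begin{equation} \label{sat}
 C_{\vec n}(x)=\frac{M(x)}{\Gamma(-x)}\left(1+\bO(1/\Lambda)+\bO\Bigl(\frac{e^{-c\Lambda}}{\dist(x,\mathbb{N}_0)}\Bigr)\right),
\end{equation}
where $M(x)=q(\zeta)\,(-\zeta)^{-x}\sqrt{-2\pi\zeta'/\zeta}$.
\end{description}
All powers have their principal values.
\end{theorem}

The constants do not depend on $r$ because $\log\zeta$ is univalent, so that Koebe's distortion theorem controls Laplace's method. We isolate this step.

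\begin{lemma} \label{lem:laplace}
There is an absolute constant $\delta\in(0,1/8)$ with the following property. Let $W$ be analytic for $|\xi-x|<d$, with $h(W(\xi))=\xi$. Put $\Lambda=d^2|W'(x)|$, fix a square root of $W'(x)$, and let
\[ \omega=i\,|W'(x)|^{1/2}/\sqrt{W'(x)},\qquad E=f_x(W(x))\sqrt{W'(x)} . \]
Then $f_x(W(x+d\omega u))=f_x(W(x))e^{-\Lambda\psi(u)}$, where
\begin{equation} \label{psi}
 |\psi(u)-u^2/2|\le|u|^2/20,\qquad |u|\le2\delta .
\end{equation}
Suppose $\delta/2\le|u_\pm|\le2\delta$ and $|\arg(\pm u_\pm)|\le\pi/8$. Let $\gamma_0$ be the image of the broken line $u_-,0,u_+$ under $u\mapsto W(x+d\omega u)$, and let $w_\pm$ be its endpoints. Then, for every $\Lambda>0$,
\[ \int_{\gamma_0}f_x\,dw=i\sqrt{2\pi}\,E\,\bigl(1+\bO(1/\Lambda)\bigr),\qquad \int_{\gamma_0}|f_x|\,|dw|=\bO(|E|), \]
\begin{equation} \label{ends}
 |f_x(w_\pm)|/d\le|E|\,\Lambda^{-1/2}e^{-\delta^2\Lambda/16}=\bO(|E|/\Lambda).
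\end{equation}
\end{lemma}

\begin{proof}
The function $W$ is univalent, since $h\circ W$ is the identity. By Koebe's theorem, $J(u)=W'(x+d\omega u)/W'(x)$ is bounded by an absolute constant for $|u|\le1/2$. Hence $J(u)=1+bu+\bO(u^2)$ with $b=\bO(1)$.
From $f_x'/f_x=h-x$ we get $\psi'(u)=uJ(u)$. So $\psi(u)=u^2/2+bu^3/3+\bO(u^4)$, and \eqref{psi} holds if $\delta$ is small. On the broken line both $\Re\psi$ and $\Re u^2/2$ are at least $|u|^2/4$. As
$f_x\,dw=iE\sqrt\Lambda\,e^{-\Lambda\psi}J\,du$, this gives the last two estimates. It also gives
\[ e^{-\Lambda\psi}J=e^{-\Lambda u^2/2}\Bigl(1+bu-\frac{\Lambda bu^3}{3}\Bigr)+\bO\Bigl(\bigl(|u|^2+\Lambda|u|^4+\Lambda^2|u|^6\bigr)e^{-\Lambda|u|^2/4}\Bigr). \]
The integral of the error term is $\bO(\Lambda^{-3/2})$. In the main term we extend the two segments to infinity, with an error of the same order, and rotate them onto the real line. The odd terms cancel and $\sqrt{2\pi/\Lambda}$ remains.
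\end{proof}

By \eqref{ends}, it is enough to connect $w_\pm$ to the ends of the contour by paths on which $\int|f_x||dw|=\bO(|f_x(w_\pm)|/d)$.

\begin{proof}[Proof of Theorem \ref{thm:strong}(a)]
First let $\eta=\Im x>0$. We apply Lemma \ref{lem:laplace} to $W=\log\zeta$ on the disk of radius $\eta$, and write $\Lambda_0=\eta^2|W'(x)|$ and $w_0=W(x)$. As $W$ maps $\C_+$ into the interior of $\Sigma$, the Schwarz-Pick lemma gives
\begin{equation} \label{pick}
 \Lambda_0\le\eta\Im w_0\le\pi\eta .
\end{equation}
By Lemma \ref{lem:zeta}, the points $W(\xi)$ are the only points of $\Sigma$ where $h$ has values in $\C_+$. In particular $w_0$ is the only solution of $h=x$ in $\Sigma$.

Follow the two descending curves from $w_0$, and stop them if they reach the real axis. By \eqref{flow}, descending curves cross both boundary lines of $\Sigma$ downward, so our curves do not reach $\Im w=\pi$.
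Where $\Re w$ is very negative, $w'$ is close to $1/x$, which has negative imaginary part. Since $\Sigma$ has finite width, $\Re w$ is therefore bounded below on both curves. Hence each curve either ends on the real axis or tends to $+\infty+i\pi$.

The two curves are of different kinds. Otherwise they would, together with a real segment in the first case, bound a region in $\Sigma$ on which $f_x$ is bounded and tends to zero at infinity. One of the two ascending curves from $w_0$ enters this region.
It cannot meet the descending curves, it cannot leave through the real axis, which ascending curves cross upward, and it meets no critical point. So $|f_x|\to\infty$ along it inside the region, which is a contradiction.
The two curves therefore form a path $\gamma$ for \eqref{half}.

By \eqref{psi} the curves reach $|u|=\delta$ at points $u_\pm$ as in Lemma \ref{lem:laplace}, and from there on $|f_x|$ is smaller than anywhere on $|u|\le\delta/2$. On these remaining parts we thus have $|h-x|\ge\delta\eta/2$, and
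\[ \int|f_x|\,|dw|=|f_x(w_\pm)|\int\frac{e^{-\lambda}\,d\lambda}{|h-x|}\le\frac{2|f_x(w_\pm)|}{\delta\eta}=\bO(|E|/\Lambda_0). \]
Replacing the middle part of $\gamma$ by $\gamma_0$, we obtain $I(x)=\pm i\sqrt{2\pi}E(1+\bO(1/\Lambda_0))$. Next, $|f_{\bar x}(w)|=|f_x(w)|e^{-2\eta\Im w}$. On $\gamma_0$ we have $2\eta\Im w\ge\eta\Im w_0\ge\Lambda_0$, by Harnack's inequality and \eqref{pick}.
So $I(\bar x)=\bO(|E|/\Lambda_0)$, and
\begin{equation} \label{pm}
 C_{\vec n}(x)=\pm\,\Gamma(x+1)f_x(w_0)\sqrt{W'(x)/(2\pi)}\,\bigl(1+\bO(1/\Lambda_0)\bigr).
\end{equation}

Choose the square root continuously on $\C_+$. The sign in \eqref{pm} records which of the two curves tends to $+\infty+i\pi$. For either curve this is an open condition on $x$. Indeed, it means that the curve reaches $\{\Re e^w<-R\}$, with $R$ large, inside the strip,
and there $de^w/d\lambda$ is close to $-1$. So the sign is constant on $\C_+$.

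Stirling's formula, combined with the reflection formula if $\Re x<0$, gives $\Gamma(x+1)=\sqrt{2\pi}\,x^{x+1/2}e^{-x}(1+\bO(1/\eta))$ on $\C_+$.
Let $\mathcal E(x)$ be the relative error in \eqref{outer}. Lemma \ref{lem:g}, \eqref{pick} and \eqref{pm} now show that
\begin{equation} \label{E}
 \mathcal E(x)=\bO(\Lambda_0^{-1}+\Lambda_0^{-2}),
\end{equation}
where the sign is identified by letting $x\to i\infty$. By symmetry this holds for all nonreal $x$. It proves \eqref{outer} when $|\Im x|\ge d/10$.

If $|\Im x|<d/10$, put $t=\Re x$. In the disk $|\xi-t|<9d/10$ the function $\mathcal E$ is analytic and a branch of $\log\zeta$ is univalent. By Koebe's theorem and \eqref{E}, $\mathcal E(\xi)=\bO(\Lambda^{-1}d^4/|\Im\xi|^4)$ on the circle $|\xi-t|=d/2$.
We remove the singular factor by a classical device. On this circle $|1-4(\xi-t)^2/d^2|=4|\Im\xi|/d$, so the maximum principle gives $(1-4(\xi-t)^2/d^2)^4\mathcal E(\xi)=\bO(1/\Lambda)$ inside it. Taking $\xi=x$ completes the proof.
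\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(b)]
In the disk $H'(\zeta)\zeta'=1$, so it contains no turning point. Its real diameter therefore lies in $B$, and $d\le t-\sigma$. As $H$ is real on $\R$, the function $\zeta$ takes no real value in the disk, and $W=\log\zeta$ maps the disk into the interior of $\Sigma$.
By Lemma \ref{lem:ridge}(b) we have $\Re W'(t)>0$. So the number $\omega_t$, defined at $t$ as in Lemma \ref{lem:laplace} with the principal root, has $\Im\omega_t\ge1/\sqrt2$.

Put $w_\pm=W(t\pm\delta d\omega_t/2)$, so that $\pm\Im h(w_\pm)\ge\delta d/3$. Join $w_-$ vertically to the real axis. Join $w_+$ vertically to $\Im w=\pi$, and continue along that line to the right.
On the vertical segments $\log|f_t|$ drops by at least $\delta d/6$ times the distance from $w_\pm$, by Lemma \ref{lem:ridge}(c). On the horizontal line its derivative is $h-t\le\sigma-t\le-d$. Since $f_x=f_te^{-(x-t)w}$, both paths have
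$\int|f_x||dw|=\bO(|f_x(w_\pm)|/d)$ for $|x-t|\le cd$, if $c\le\delta/12$.

Now apply Lemma \ref{lem:laplace} with center $x$ and radius $d/2$. By Koebe's theorem its parameter is comparable with $\Lambda$, and $w_\pm$ correspond to points $u_\pm=\pm\delta+\bO(c)$, which are admissible if $c$ is small.
Hence $I(x)=2\pi iA(x)(1+\bO(1/\Lambda))$. The same holds at $\bar x$, and \eqref{half} gives \eqref{band}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(c)]
Put $\chi(\tau)=H(-e^\tau)$ and $\tau_*=\log|z_*|$. On $(-\infty,\tau_*]$ the function $\chi$ increases from $0$ to $\sigma$, and after $\tau_*$ it decreases. Let $\ell$ be the smallest positive number with
$\chi'(\tau_*-\ell)=d^2e^{-d\ell}/4$. It exists, since otherwise $\chi(-\infty)\ge\sigma-d/4>0$. With $\tau_1=\tau_*-\ell$ we have $\chi\ge\sigma-d/4$ on $[\tau_1,\tau_*]$. In \eqref{hankel} we take the contour with corners $\tau_1\pm i\pi$, which gives
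\begin{equation} \label{split}
 C_{\vec n}(x)=\frac1{\Gamma(-x)}\int_{\tau_1}^\infty q(-e^\tau)e^{-x\tau}\,d\tau+\frac{\Gamma(x+1)}{2\pi}\int_{-\pi}^\pi f_x(\tau_1+i\theta)\,d\theta .
\end{equation}

Apply Lemma \ref{lem:laplace} as in part (b), now to $W=\log(-\zeta)+i\pi$, with $\omega_t=-1$ and $w_\pm=\tau_\pm+i\pi=W(t\mp\delta d/2)$. The logarithm of the modulus of the first integrand in \eqref{split} has derivative $\chi-\Re x$. This is at most $-\delta d/4$ on $[\tau_+,\infty)$,
at least $\delta d/4$ on $[\tau_*,\tau_-]$, and at least $d/2$ on $[\tau_1,\tau_*]$. So the first integral is $M(x)(1+\bO(1/\Lambda))$, and by \eqref{ends}, for small $c$,
\[ |q(-e^{\tau_1})e^{-x\tau_1}|=\bO\bigl(d\,e^{-d\ell/2}e^{-c\Lambda}|M(x)|\bigr). \]
By \eqref{circle} we have $|q(e^{\tau_1+i\theta})|\le|q(-e^{\tau_1})|\,e^{-\chi'(\tau_1)(1+\cos\theta)}$. The integral of the last factor over $[-\pi,\pi]$ is $\bO(\chi'(\tau_1)^{-1/2})=\bO(e^{d\ell/2}/d)$.
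The second term of \eqref{split}, divided by $M(x)/\Gamma(-x)$, is therefore
\[ \bO\left(\frac{e^{-c\Lambda}e^{\pi|\Im x|}}{|\sin\pi x|}\right)=\bO\left(e^{-c\Lambda}\Bigl(1+\frac1{\dist(x,\mathbb{Z})}\Bigr)\right). \]
This quotient is analytic at the negative integers. The values of $W$ lie in a strip of width $2\pi$, so Koebe's one-quarter theorem gives $d\ge\Lambda/(4\pi)$, and $cd\ge4$ if $K$ is large. After halving $c$, the maximum principle on disks of radius $1/2$ allows us to replace $\mathbb{Z}$ by $\mathbb{N}_0$.
\end{proof}

Combined with Theorem \ref{thm:sep}, these formulas locate individual zeros, with their exact index.

\begin{corollary}
Let $\Lambda$ be as in part \textup{(b)} or \textup{(c)} with $t=x_k$, and suppose it exceeds a suitable absolute constant. If $x_k\in B$, then
\[ F(x_k)=k-\frac12+\frac1{2\pi}\arg\frac{\zeta'(x_k)}{\zeta(x_k)}+\bO(1/\Lambda). \]
If $x_k<\sigma$, then $0<x_k-(k-1)=\bO(e^{-c\Lambda})$.
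\end{corollary}

\begin{proof}
On $B$ we have $\arg A=\pi(n-F)+\frac12\arg(\zeta'/\zeta)$ by \eqref{F}, and $|\arg(\zeta'/\zeta)|<\pi/2$. By \eqref{band}, the value of $F-\frac1{2\pi}\arg(\zeta'/\zeta)$ at $x_k$ is within $\bO(1/\Lambda)$ of $\mathbb{Z}+\frac12$. By \eqref{sep} it lies in $(k-\frac54,k+\frac14)$, which gives the first claim.
If $x_k<\sigma$, then \eqref{sign} and \eqref{sat} show that $C_{\vec n}$ changes sign between $k-1$ and $k-\frac12$. So $x_k$ lies between these points, and \eqref{sat} at $x=x_k$ gives the second claim.
\end{proof}

\section{Behavior near the turning points}

Close to a turning point $\Lambda$ is not large, and special functions appear. In this section we consider a sequence of polynomials. The data $r,\vec n,a_j$ and the auxiliary numbers $z_0,t,s,\rho,\ell$ all vary along the sequence, and convergence in $u$ or $y$ is meant to be locally uniform.

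\begin{theorem} \label{thm:turn}
\begin{description}
\item[(a) Airy and Pearcey behavior.] Suppose $z_0>0$, $t\in\R$, $s\to\infty$ and $(H(z_0e^{u/s})-t)/s\to P'(u)$ on $\C$. Here $P$ is a real polynomial with $P(0)=0$, of degree $3$, or of degree $4$ with negative leading coefficient.
Let $\alpha\in(0,\pi)$ be the direction in which the leading term of $P$ is negative. Then for $x=t+sy$
\[ C_{\vec n}(x)=\frac{\Gamma(x+1)q(z_0)}{s\,z_0^{x}}\left(\frac1{2\pi i}\int_{\infty e^{-i\alpha}}^{\infty e^{i\alpha}}e^{P(u)-yu}\,du+o(1)\right). \]
\item[(b) The end of the saturated region.] Suppose $z_*<0$, $s\to\infty$ and $(H(z_*e^{u/s})-\sigma)/s\to-u^2$ on $\C$. Then for $x=\sigma+sy$
\[ C_{\vec n}(x)=\frac{\Gamma(x+1)q(z_*)}{s\,|z_*|^{x}}\Bigl(\Ai(-y)\cos\pi x-\Bi(-y)\sin\pi x+o\bigl(e^{\pi|\Im x|}\bigr)\Bigr). \]
\item[(c) The scale of the lattice.] Suppose $\rho>0$, $\ell=\sum_{a_j<\rho}n_j$ and $H(\rho u)-\ell\to b_0/u+b_1u-b_2u^2$ on $\C\setminus\{0\}$, where $b_2>0$ or $b_2=0<b_1$. Then for $x=\ell+y$
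\[ \frac{C_{\vec n}(x)}{\Gamma(x+1)}=\frac{1}{\rho^{y}}\prod_{a_j>\rho}(-a_j)^{n_j}\left(\frac1{2\pi i}\int_{-\infty}^{(0+)}e^{-b_0/u+b_1u-b_2u^2/2}\frac{du}{u^{y+1}}+o(1)\right). \]
\end{description}
\end{theorem}

\begin{proof}
(a) We first show that $(t-\sigma)/s\to+\infty$. Let $y_0$ be real and not a critical value of $P'$. Then $P'(u)=y_0$ has a root in $\C_+$, or a real root with $P''>0$. By Hurwitz's theorem, $H(z)=t+sy_0$ eventually has a root in $\C_+$, or a positive root with $H'>0$.
This root lies in $D\setminus(-\infty,0]$, so $t+sy_0>\sigma$. Since $y_0$ may be arbitrarily negative, the claim follows.

With $w_0=\log z_0$, integration of $f_x'/f_x=h-x$ gives $f_x(w_0+u/s)/f_x(w_0)\to e^{P(u)-yu}$. Let $|y|\le Y$, and take $R$ so large that $\Im P'(Re^{i\alpha})>2(Y+1)$. Let $\gamma$ go straight from $w_0$ to $w_1=w_0+Re^{i\alpha}/s$, then vertically to $\Im w=\pi$, and then to the right.
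By Lemma \ref{lem:ridge}(c) and the claim, beyond $w_1$ the function $\log|f_x|$ eventually drops by at least $s$ times the arc length. So this part contributes at most $|f_x(w_1)|/s$ to $I(x)$. Take the limit along the sequence, let $R\to\infty$, and use \eqref{half}.

(b) We argue in the same way with $w_0=\log|z_*|+i\pi$ and $P(u)=-u^3/3$. Now $\gamma$ goes vertically from the real axis to $w_0+Re^{-2\pi i/3}/s$, then straight to $w_0$, and then to the right. Lemma \ref{lem:ridge}(c) controls the vertical part, since $\Im P'(Re^{-2\pi i/3})=-\sqrt3R^2/2$.
The part beyond $w_0+R/s$ is controlled because $h$ decreases there. Hence
\[ \frac{sI(x)}{f_x(w_0)}\to\int_{\infty e^{-2\pi i/3}}^{\infty}e^{-u^3/3-yu}\,du=\pi\bigl(\Bi(-y)+i\Ai(-y)\bigr). \]
It remains to insert $f_x(w_0)=q(z_*)|z_*|^{-x}e^{-i\pi x}$ and to use \eqref{half}.

(c) On any fixed annulus around $0$ we can eventually write $q(\rho u)=(\rho u)^\ell e^{G(u)}\prod_{a_j>\rho}(-a_j)^{n_j}$, where $G$ has a Laurent series without constant term and $uG'(u)=H(\rho u)-\ell$. So $G(u)\to-b_0/u+b_1u-b_2u^2/2$.
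The functions $H(\rho u)-\ell$ are concave for $u<0$, and their limit tends to $-\infty$ as $u\to-\infty$. They are therefore eventually bounded above by $c_1-c_2|u|$ for $u\le-1$, with fixed $c_1,c_2>0$. Thus $q(\rho u)u^{-\ell}$, divided by its value at $u=-1$, decays exponentially there, uniformly along the sequence.
Dominated convergence in \eqref{hankel}, with $z=\rho u$, gives the result.
\end{proof}

The integral in (c) is a parabolic cylinder function if $b_0=0<b_2$, and a Bessel function of order $y$ if $b_2=0<b_0$. The quartic case of (a) is the Pearcey integral, which is known from the closing of a gap in random matrix theory \cite{BH}.

As an example we consider the largest zeros. Let $a_r$ be the largest parameter and $z_0$ the largest real solution of $m(z)=1$, so that $t=H(z_0)=\max S$. Define $s$ by $s^3=z_0^2H''(z_0)/2$. Because
\[ H(z)-t=(z-z_0)^2\sum_{j=1}^r\frac{n_ja_j}{(z_0-a_j)^2(z-a_j)} , \]
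part (a) applies with $P(u)=u^3/3$ as soon as $s(z_0-a_r)/z_0\to\infty$. The integral is then $\Ai(y)$. There are no zeros beyond $t$, by Theorem \ref{thm:sep}, so for fixed $k$
\[ x_{n+1-k}=t+s\bigl(\iota_k+o(1)\bigr), \]
where $0>\iota_1>\iota_2>\cdots$ are the zeros of $\Ai$. The cube of $s(z_0-a_r)/z_0$ is at least $n_ra_r/z_0\ge n_ra_r/(a_r+\sqrt{na_r})$. So the condition holds if $n\to\infty$, $na_r\to\infty$ and $n_r/n$ is bounded away from zero.

Our last theorem says that the list is complete.

\begin{theorem} \label{thm:all}
Let $r$ be fixed and $\min_jn_j\to\infty$, and let the parameters $a_j$ and the point $x\in\C$ vary arbitrarily. Then, along a subsequence, either one part of Theorem \ref{thm:strong} applies at $x$ with $\Lambda\to\infty$, or one part of Theorem \ref{thm:turn} applies at $x$ with bounded $y$.
\end{theorem}

\begin{proof}
We pass to subsequences without further mention, and we may assume $\Im x\ge0$. Put $t=\Re x$, $W=\log\zeta$ and $\Lambda_0(\eta)=\eta^2|W'(t+i\eta)|$. This function is continuous, tends to $\infty$ with $\eta$, and extends continuously by $\Lambda_0(0)=0$ because of \eqref{pick}.
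If $\Lambda_0(\Im x)\to\infty$, then Theorem \ref{thm:strong}(a) applies. Otherwise there are a constant $L\ge1$ and numbers $s\ge\Im x$ with $\Lambda_0(s)=L$, and $s\ge1/\pi$ by \eqref{pick}.

Let $z_1=\zeta(t+is)$. The functions $s(W(t+sy)-W(t+is))$ are univalent for $y\in\C_+$. At $y=i$ they vanish and have a derivative of modulus $L$. So they converge to a univalent function $U$.
We will also use the following fact. If rational functions of bounded degree converge uniformly on some disk, then a subsequence converges to a rational function, locally uniformly away from the limits of the poles. (Normalize the denominators so that they have a nonzero limit; then the numerators converge too.)

\begin{description}
\item[Case 1:] $s\to\infty$. The rational functions $(H(z_1(1+u/s))-t)/s$ converge to $U^{-1}$ near $u=0$. Their poles are $u_j=s(a_j/z_1-1)$, with residues $n_j(1+u_j/s)$. If some $u_j$ had a finite limit, then the integrals over a small circle around that limit would converge and would also be unbounded.
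So all poles tend to infinity, and the functions converge on $\C$ to a nonconstant polynomial $Q$. The limit is unchanged if $1+u/s$ is replaced by $e^{u/s}$.

Suppose that $Q$ is linear. By Rouch\'e's theorem, for every fixed $R$ the function $\zeta$ eventually has an analytic continuation without zeros to $|\xi-t|<Rs$, on which $s^2|\zeta'/\zeta|\to L$. This remains true if $R\to\infty$ slowly enough.
The real diameter of this disk contains no turning point and no zero of $\zeta$. If $t\in B$, then Theorem \ref{thm:strong}(b) applies with $d=Rs$. If $\zeta(t)>0$, then $\dist(x,S)\ge Rs$ and part (a) applies. If $\zeta(t)<0$, then $\sigma-t\ge Rs$. In that case part (c) applies if $t\ge-\sigma$, and otherwise
part (a) applies with $d\ge|t|\ge Rs/2$. In all these situations $\Lambda\to\infty$.

Suppose that $\deg Q\ge2$. Recall that $H$ takes each value of $\C_+$ only once in $\C_+$. If $s\Im z_1/|z_1|\to\infty$, then $z_1e^{u/s}\in\C_+$ for bounded $u$, and Hurwitz's theorem gives a contradiction. So $z_1=z_0e^{i\varphi/s}$, with $z_0=\pm|z_1|$ and $\varphi$ convergent.
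Then $(H(z_0e^{u/s})-t)/s$ tends to a real polynomial $P'$, which is a translate of $Q$.

Let $z_0>0$. For large $Y$ the roots of $P'(u)=iY$ lie near equally spaced nonreal directions, and at most one of them is in $\C_+$. So $P'$ is quadratic, or cubic with negative leading coefficient, and Theorem \ref{thm:turn}(a) applies.

Let $z_0<0$. Now at most one root of $P'(u)=iY$ is in the lower half plane, so again $\deg P'\le3$. Also $P'$ is concave on $\R$, being the limit of $(H(z_0(1+u/s))-t)/s$. Hence it is quadratic with negative leading coefficient.
Its critical point is a limit of critical points coming from the negative axis, that is, from $z_*$. After replacing $z_0$ by $z_*$, $t$ by $\sigma$, and $s$ by a constant multiple, Theorem \ref{thm:turn}(b) applies.

\item[Case 2:] $s$ has a finite limit. Put $\rho=|z_1|$. Then $\zeta(t+sy)/\rho$ converges to a locally univalent function with values in $\C_+$. So $H(\rho u)-t$ converges on some disk in $\C_+$, to a function with values in $\C_+$.
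The poles are $u_j=a_j/\rho$, with residues $n_ju_j$. As before, each of them must tend to $0$ or $\infty$, and we have convergence on $\C\setminus\{0\}$. All coefficients of the Laurent series
\[ H(\rho u)-t=\ell-t+\rho u+\sum_{k\ge1}u^{-k}\sum_{a_j<\rho}n_ju_j^k-\sum_{k\ge1}u^k\sum_{a_j>\rho}n_ju_j^{-k} \]
therefore converge. In particular $x-\ell$ is bounded. Since the coefficient of $u^{-1}$ is bounded, those of $u^{-k}$ with $k\ge2$ tend to $0$. Since the coefficient of $u^2$ is bounded, those of $u^k$ with $k\ge3$ tend to $0$.
Thus $H(\rho u)-\ell\to b_0/u+b_1u-b_2u^2$, with $b_0,b_2\ge0$. If $b_2=0$ then $b_1>0$, because the limit maps some point of $\C_+$ into $\C_+$. So Theorem \ref{thm:turn}(c) applies. \qedhere
\end{description}
\end{proof}

\section{Concluding remarks}
Theorems \ref{thm:sep}, \ref{thm:ratio} and \ref{thm:strong} are inequalities that hold for all multiple Charlier polynomials, whereas the results near turning points are limits, for which we have not given a rate.
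The hypothesis $\min_jn_j\to\infty$ in Theorem \ref{thm:all} was used only to remove poles from the local limits of $H$. When some $n_j$ stay bounded, or when $r$ is unbounded, one should expect further local limits, with integrands that have zeros, and we have not classified these.
The method rests on a one-dimensional integral whose saddle point depends univalently on $x$. It would be interesting to know to which other discrete multiple orthogonal polynomials of \cite{ACV} it can be adapted.

\begin{thebibliography}{99}
\bibitem{AA} A. Aptekarev, J. Arves\'u,
\textit{Asymptotics for multiple Meixner polynomials}, arXiv:1207.0463.
\bibitem{ACV} J. Arves\'u, J. Coussement, W. Van Assche,
\textit{Some discrete multiple orthogonal polynomials},
J. Comput.\ Appl.\ Math.\ \textbf{153} (2003), 19--45.
\bibitem{BKMM} J. Baik, T. Kriecherbauer, K.T.-R. McLaughlin, P.D. Miller,
\textit{Discrete Orthogonal Polynomials: Asymptotics and Applications},
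Annals of Mathematics Studies \textbf{164}, Princeton University Press, 2007.
\bibitem{Biane} P. Biane,
\textit{On the free convolution with a semi-circular distribution},
Indiana Univ.\ Math.\ J. \textbf{46} (1997), 705--718.
\bibitem{BDFMW} A. Branquinho, J.E.F. D\'{\i}az, A. Foulqui\'e-Moreno, M. Ma\~nas, T. Wolfs,
\textit{Classical discrete multiple orthogonal polynomials: hypergeometric and integral representations}, arXiv:2409.16254.
\bibitem{BH} E. Br\'ezin, S. Hikami,
\textit{Universal singularity at the closure of a gap in a random matrix theory},
Phys.\ Rev.\ E \textbf{57} (1998), 4140--4149.
\bibitem{BG} A. Bufetov, V. Gorin,
\textit{Representations of classical Lie groups and quantized free convolution},
Geom.\ Funct.\ Anal.\ \textbf{25} (2015), 763--814.
\bibitem{Dun} T.M. Dunster,
\textit{Uniform asymptotic expansions for Charlier polynomials},
J. Approx.\ Theory \textbf{112} (2001), 93--133.
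\bibitem{Goh} W.M.Y. Goh,
\textit{Plancherel-Rotach asymptotics for the Charlier polynomials},
Constr.\ Approx.\ \textbf{14} (1998), 151--168.
\bibitem{Hardy} A. Hardy,
\textit{Average characteristic polynomials of determinantal point processes}, arXiv:1211.6564.
\bibitem{KLS} S. Kalmykov, V. Lysov, V. Shukla,
\textit{Strong asymptotics for Jacobi-Pi\~neiro orthogonal polynomials}, arXiv:2608.20594.
\bibitem{MMP} A. Mart\'{\i}nez-Finkelshtein, R. Morales, D. Perales,
\textit{Zeros of generalized hypergeometric polynomials via finite free convolution. Applications to multiple orthogonality}, arXiv:2404.11479.
\bibitem{NVA} F. Ndayiragije, W. Van Assche,
\textit{Asymptotics for the ratio and the zeros of multiple Charlier polynomials}, arXiv:1108.3918.
\bibitem{RW} Bo Rui, R. Wong,
\textit{Uniform asymptotic expansion of Charlier polynomials},
Methods Appl.\ Anal.\ \textbf{1} (1994), 294--313.
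\bibitem{WVA} W. Van Assche,
\textit{Ratio asymptotics for multiple orthogonal polynomials}, arXiv:1408.1829.
\end{thebibliography}
\end{document}
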